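\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\minus}{\smallsetminus}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Tracing connected real curves through given points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many points, placed arbitrarily in the real projective plane, can
always be joined by one connected component of a real algebraic curve
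of degree $q$? This number $c(q)$ arises in Hilbert's sixteenth
problem, and its known lower bounds are linear in $q$. We prove that
its growth is quadratic: $q^2/8\le c(q)\le(7/16+o(1))q^2$. We also
show that $n$ generic points lie on a nonsingular curve with connected
real locus of every degree $q\ge17\sqrt n$. The proof tests algebraic
curves against flexible ovals which separate the points. This yields a
sign that jumps in a controlled way, and the required curve is
detected by an intersection number modulo two.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
By linear algebra, any $q(q+3)/2$ points of $\RP^2$ lie on a real
curve of degree $q$. The real locus of this curve may have many
components, and linear algebra does not say how the points are
distributed among them. Denote by $c(q)$ the largest integer $n$ such
that every set of $n$ points of $\RP^2$ lies in \emph{one connected
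component} of the real locus of some curve of degree $q$.

These numbers come from the oldest method in the topology of real
algebraic curves, going back to A.~Harnack \cite{Ha} and D.~Hilbert
\cite{Hi}. One places points inside the ovals of a curve and traces an
auxiliary curve through them. If the auxiliary curve is connected, it
must cross every oval separating the points, and B\'ezout's theorem
bounds the number of such ovals. Lines and conics give Hilbert's
inequalities for two and five nests. The problem of tracing connected
curves of higher degree is discussed in the surveys of O.~Viro
\cite{V2} and of A.~Degtyarev and V.~Kharlamov \cite{DK}; see also
\cite{OK}. The first values are $c(1)=2$, $c(2)=5$, $c(3)=8$ and
$c(4)=13$.

For large $q$ there are two sources of lower bounds. The first is to
take unions of curves of small degree; for instance, quartics give
$c(4j)\ge12j+1$, see \cite{DK}. The second is to use rational curves.
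In 2000 Degtyarev and Kharlamov asked whether $3q-1$ generic real
points always lie on a real rational curve of degree $q$. A positive
answer came from J.-Y.~Welschinger's signed count \cite{W} and the
proof of its positivity by I.~Itenberg, V.~Kharlamov and E.~Shustin
\cite{IKS}. It gives $c(q)\ge3q-1$.

Both constructions are linear in $q$ by their nature. To our knowledge
no superlinear lower bound has been published, so the order of growth
of $c(q)$ could be anything between $q$ and $q^2$. We determine this
order.

\subsection{Motivation}\label{sub:motivation}
Consider first a pencil of curves of even degree through a finite set
$\cP$. Suppose that each curve $F=0$ of the pencil has exactly two
real components, and that both contain points of $\cP$. Draw a simple
closed curve $\Gamma$ which misses these components and separates
them. The form $F$ has a sign on $\Gamma$, and this sign does not
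depend on the choice of $\Gamma$. The same $\Gamma$ serves all nearby
forms, so the sign is locally constant along the pencil. But the
pencil contains a path from $F$ to $-F$, a contradiction. So at some
moment the picture has to change, for example by the two components
running into each other and squeezing $\Gamma$ out.

This suggests a rule: \emph{one free parameter pays for the removal of
one separating loop}. Let us see what the rule would give. A curve of
degree $q$ has at most $g+1$ components, where $g=(q-1)(q-2)/2$, so we
should reserve $g$ parameters. This leaves room for
$q(q+3)/2-g=3q-1$ points, which is just the bound given by rational
curves.

The count is wasteful, however. A component which contains no point of
$\cP$ matters only if it separates $\cP$, and then, roughly speaking,
it surrounds other components. By V.~Arnold's inequalities \cite{Ar},
at most about $q^2/4$ ovals can do so. This is half of the number of
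parameters. With $n$ points we spend $n$ parameters on passing through
them and about $n+q^2/4$ on removing loops, so we may expect to reach
$n\approx q^2/8$.

Two things are needed to turn this into a proof.
\begin{itemize}
\item[1.] A sign defined for all curves through $\cP$ which fail to
join the points, including singular and non-reduced ones.
\item[2.] A description of the places where this sign may jump.
\end{itemize}

\subsection{Main results and the structure of the paper}
We prove that any $n$ points lie on one component of a curve of degree
at most $\sqrt{8n}$. We also prove that the count of parameters gives
the wrong constant: $c(q)$ is asymptotically smaller than $q^2/2$. One
may ask for more, namely for a nonsingular curve whose whole real
locus is connected. For generic points we obtain such a curve at the
price of a constant factor in the degree.

Our argument resembles one of S.~Lanzat and M.~Polyak \cite{LP}.
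They test the algebraic curves through fixed points against a flexible
closed curve $\Gamma$. The outcome is governed by the indices
$\ind_p(\Gamma)$ of finitely many points, it jumps in a controlled way
on a discriminant, and a suitable sign turns it into an intersection
number. They use this scheme to count rational curves tangent to
$\Gamma$. We work with a complete linear system and with loops which
\emph{miss} the algebraic curve. Our sign is
the sign of the equation on such a loop. No theorem of \cite{LP} is
used.

Several ideas are borrowed. Applying the Borsuk--Ulam theorem to
a sphere of polynomials goes back to A.~Stone and J.~Tukey \cite{ST}
and underlies the polynomial partitions of L.~Guth and N.~Katz
\cite{GK}. Such partitions were used in \cite{KMS} to connect finite
sets economically, though by arcs rather than by one algebraic curve.
Our passage from strata to odd functions is the usual
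Lusternik--Schnirelmann argument. The asymptotic strength of Arnold's
inequalities was exploited, for a different purpose, by V.~Kharlamov
and S.~Orevkov \cite{KO}.

Section \ref{sec:statement} contains the definitions, the main theorem
and a plan of its proof. The proof occupies Section \ref{sec:proof}.
In Section \ref{sec:smooth} we treat nonsingular curves with connected
real locus, and curves on other real surfaces.

\section{The main result and an outline of its proof}
\label{sec:statement}

\subsection{Curves, points and ovals}\label{sub:curves}
A \emph{form} is a nonzero real homogeneous polynomial in three
variables, and $Z(F)\subset\RP^2$ is the real zero set of a form $F$.
A curve is \emph{nonsingular} if it has no singular points in $\CP^2$.
A form of even degree has a well-defined sign at each point of
$\RP^2\minus Z(F)$. The components of $\RP^2\minus Z(F)$ are called
\emph{domains}.

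An \emph{oval} is a two-sided simple closed curve $\Gamma\subset\RP^2$,
not necessarily algebraic. It cuts $\RP^2$ into a disk and a M\"obius
band. For $p\notin\Gamma$ we put $\ind_p(\Gamma)=1$ if $p$ is in the
disk, and $\ind_p(\Gamma)=0$ otherwise. An oval disjoint from a finite
set $\cP$ \emph{separates} $\cP$ if $\ind_p(\Gamma)$ takes both values
on $\cP$.

All real components of a nonsingular curve of degree $2k$ are ovals.
Such an oval is \emph{non-empty} if its disk contains another oval of
the curve, and \emph{empty} otherwise. It is \emph{even} or \emph{odd}
according to the parity of the number of ovals surrounding it. We use
the following published results on nonsingular curves of degree $2k$.
For (A) and (P) see \cite{Ar} and, in the strengthened form quoted
here, the surveys \cite{Wi,V1}.

\begin{itemize}
\item[(H)] \emph{Harnack's inequality} \cite{Ha}. There are at most
$(2k-1)(k-1)+1$ ovals.
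\item[(A)] \emph{Arnold's inequalities.} There are at most
$\frac12(k-1)(k-2)+1$ non-empty even ovals and at most
$\frac12(k-1)(k-2)$ non-empty odd ovals. So the number of non-empty
ovals is at most
$$\nu_k:=k^2-3k+3 .$$
\item[(P)] \emph{The strengthened Petrovsky inequality.} Let
$\ell_{\rm ev}$ be the number of even ovals, and let
$\ell^-_{\rm odd}$ be the number of odd ovals which bound from the
outside a domain of negative Euler characteristic. Then
$\ell_{\rm ev}-\ell^-_{\rm odd}\le\frac32k(k-1)+1$.
\item[(B)] \emph{Brugall\'e's theorem} \cite[Theorem 1.1]{Br}. There is
a sequence of nonsingular curves $A_k$ of degree $2k$ with
$\ell_{\rm ev}/k^2\to7/4$ as $k\to\infty$.
\end{itemize}

The lower bound for $c(q)$ needs only (A). Standard facts on
semi-algebraic sets, such as triangulability and finiteness of the set
of critical values, can be found in \cite{BCR}.

\subsection{Weights and signs of curves}\label{sub:signs}
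Fix a set $\cP=\{p_1,\dots,p_n\}$ of $n\ge1$ points and a form $F$ of
even degree vanishing on $\cP$. No assumption is made on the
singularities of $F$.

Define a graph $T(F)$ as follows. Its vertices are the components of
$Z(F)$ and the domains. A component $A$ is joined to a domain $U$ if
$A$ meets the closure of $U$. This graph is a tree, see Subsection
\ref{sub:construction}. Call a component \emph{marked} if it meets
$\cP$, and let $T_\cP(F)$ be the smallest subtree containing all
marked components.

A component $A\in T_\cP(F)$ is \emph{essential} if it is marked, or if
its neighbours in $T_\cP(F)$ include both a positive and a negative
domain. The \emph{weight} $e(F)$ is the number of essential
components. Thus
$$e(F)=1\quad\Longleftrightarrow\quad
\cP\ \text{lies in one component of }Z(F).$$

Suppose that $e(F)\ge2$. Let $A_1$ be the component containing $p_1$,
and let $i$ be the least index with $p_i\notin A_1$. Follow the path
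in $T(F)$ from $A_1$ to the component containing $p_i$. The
\emph{sign} $\sigma(F)=\pm1$ is the sign of $F$ on the first domain of
this path. Clearly
\begin{equation}\label{eq:odd}
e(-F)=e(F),\qquad \sigma(-F)=-\sigma(F).
\end{equation}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
\ \begin{itemize}
\item[(i)] Let $k\ge1$ and $2n\le k^2+6k-2$. Then any $n$ points of
$\RP^2$ lie in one connected component of the real locus of some curve
of degree $2k$.
\item[(ii)] We have $c(q)\ge q^2/8$ for all $q$, and
$$\limsup_{q\to\infty}\frac{c(q)}{q^2}\le\frac7{16}\,.$$
\end{itemize}
\end{thm}

For $k\ge1$ we have $k^2+6k-2\ge(k+1)^2$. Hence (i) always applies
with $k=\lfloor\sqrt{2n}\rfloor$, that is, with a degree at most
$\sqrt{8n}$.

\subsection{The case of small degrees}
In small degrees the theorem is weaker than the classical results. Its
bound exceeds $3q+1$ for every even $q\ge14$. The table compares it
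with the bound obtained from unions of quartics.
$$
\begin{array}{l|cccccc}
q&8&12&16&20&40&100\\ \hline
3q+1&25&37&49&61&121&301\\
\text{Theorem \ref{thm:main}(i)}&19&35&55&79&259&1399
\end{array}
$$

\subsection{The basic example}\label{sub:example}
In an affine chart put $\rho=x^2+y^2$, $p_1=(1,0)$ and $p_2=(2,0)$.
Consider the curves
$$F=(\rho-1)(\rho-4)\,h(\rho),\qquad \deg h\le j,\quad h\ne0,$$
as curves of degree $2j+4$. The marked components are the circles
$\rho=1$ and $\rho=4$. A root of $h$ in the interval $(1,4)$ gives a
circle between them, which is essential exactly when the root has odd
multiplicity. So $e(F)-2$ is the number of sign changes of $h$ on
$(1,4)$, and $\sigma(F)$ is the sign of $F$ just outside the unit
circle.

The weight drops at the moment when two simple roots collide, or when
a simple root reaches an end of the interval. The sign changes when a
root passes through $1$, and at that moment the weight drops. We shall
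see that in general the sign cannot change without such a drop.

\subsection{The plan of the proof}
We show that $e(F)$ and $\sigma(F)$ can be read from a system of
flexible ovals which miss $Z(F)$ and separate $\cP$. Such a system
survives any small change of $F$. This has two consequences.

First, $\sigma$ is locally constant on each stratum $\{e=j\}$ with
$j\ge2$. So each stratum is avoided by the zero set of one odd
continuous function of $F$. Second, we may replace $F$ by a
nonsingular curve and apply Arnold's inequalities, which gives
$e(F)\le n+\nu_k$.

The zero set of an odd function behaves, modulo two, like a hyperplane
in the projective space of curves through $\cP$. If this space has
dimension at least $n+\nu_k-1$, then the zero sets have a common
point. This point lies in no stratum with $j\ge2$, so it is the
required curve.

\section{Proof of the main theorem}\label{sec:proof}

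\subsection{Construction of barriers}\label{sub:construction}

\subsubsection*{The tree}
Let $F$ be a form of even degree with $Z(F)\neq\varnothing$.
Triangulate $\RP^2$ so that $Z(F)$ is a subcomplex, and let $\cN$ be a
regular neighbourhood of $Z(F)$. It is a compact surface with
boundary. Each component of $\cN$ contains exactly one component of
$Z(F)$, and $\cN\minus Z(F)$ is a collar of $\partial\cN$. Therefore
the pieces into which $\partial\cN$ cuts $\RP^2$ correspond to the
vertices of $T(F)$, and two vertices are adjacent exactly when their
pieces have a common boundary circle.

Each circle of $\partial\cN$ is two-sided, so it disconnects $\RP^2$.
It follows that $T(F)$ is a tree, and that its edges correspond
bijectively to the circles of $\partial\cN$.

We regard the vertices of $T(F)$ as subsets of $\RP^2$; they form a
partition. The union of two adjacent vertices is connected, while
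neither of two non-adjacent vertices meets the closure of the other.
This gives two facts, to be used repeatedly.
\begin{itemize}
\item[(T1)] The union of the vertices of a path in $T(F)$ is
connected.
\item[(T2)] A connected set which meets two vertices of $T(F)$ meets
every vertex of the path between them.
\end{itemize}

\subsubsection*{Barriers}
From now on $F$ vanishes on $\cP$. Let $\cB$ be a finite collection of
disjoint ovals which miss $Z(F)$. The \emph{sign} of an oval of $\cB$
is the sign of $F$ on it. The components of the complement of these
ovals are the \emph{regions} of $\cB$. The regions are the vertices of
a tree whose edges are the ovals. Every component of $Z(F)$ lies in a
single region.

We call $\cB$ a \emph{barrier} for $F$ if
\begin{itemize}
\item[1.] each oval of $\cB$ separates $\cP$;
\item[2.] each region either contains a point of $\cP$, or has
boundary ovals of both signs.
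\end{itemize}
Since ovals are compact, a barrier for $F$ is also a barrier, with the
same signs, for every sufficiently close form vanishing on $\cP$.

\begin{lem}\label{lem:region}
Each region of a barrier for $F$ contains an essential component of
$Z(F)$.
\end{lem}

\begin{proof}
This is clear for a region containing a point of $\cP$. Any other
region $R$ has a positive boundary oval $\Gamma^+$ and a negative one
$\Gamma^-$. Let $U^\pm$ be the domain containing $\Gamma^\pm$.

The oval $\Gamma^+$ separates two points of $\cP$. By (T1), the path
in $T(F)$ between their components has a vertex meeting $\Gamma^+$,
and this vertex must be $U^+$. So $U^+\in T_\cP(F)$, and likewise
$U^-\in T_\cP(F)$.

The path from $U^+$ to $U^-$ thus lies in $T_\cP(F)$. It contains a
component $A$ whose two neighbours on the path have opposite signs, so
$A$ is essential. The closure of $R$ is connected and meets both $U^+$
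and $U^-$. By (T2) it meets $A$. Since $A$ misses the ovals of the
barrier, $A\subset R$.
\end{proof}

\begin{lem}\label{lem:exists}
There is a barrier for $F$ with exactly $e(F)$ regions.
\end{lem}

\begin{proof}
Take the component $A_1\ni p_1$ as the root of $T(F)$. For each
essential component $A\ne A_1$, consider the edge leading from $A$
towards the root, and let $\Gamma_A$ be the corresponding circle of
$\partial\cN$. This edge belongs to $T_\cP(F)$, so $\Gamma_A$
separates $\cP$. The $e(F)-1$ ovals $\Gamma_A$ cut $\RP^2$ into $e(F)$
regions, each containing one essential component.

It remains to check condition 2 for the region of an unmarked
essential component $A$. Let $s$ be the sign of $\Gamma_A$, that is,
the sign of the parent of $A$. Since $A$ is essential, it has a child
$U\in T_\cP(F)$ of sign $-s$. Descend from $U$ to a leaf of
$T_\cP(F)$. This leaf is a marked component, so there is a first
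essential component $A'$ on the way. The components passed before $A'$
are not essential, so all domains passed have sign $-s$. Hence
$\Gamma_{A'}$ has sign $-s$, and it is a boundary oval of the region
of $A$.
\end{proof}

A barrier with $e(F)$ regions will be called \emph{full}. By Lemma
\ref{lem:region}, each region of a full barrier contains
\emph{exactly one} essential component.

\subsection{Two consequences of the stability of barriers}

\subsubsection*{The jumps of the sign}

\begin{prop}\label{prop:sign}
Let $e(F)\ge2$. If a form $F'$ of the same degree vanishes on $\cP$,
is sufficiently close to $F$, and has $e(F')=e(F)$, then
$\sigma(F')=\sigma(F)$.
\end{prop}

\begin{proof}
We first show how to read $\sigma(F)$ from any full barrier $\cB$. Let
$R_1$ be the region containing $p_1$. The only essential component in
$R_1$ is $A_1$, so a point of $\cP$ lies in $R_1$ if and only if it
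lies in $A_1$. Thus the index $i$ in the definition of $\sigma(F)$ is
the least index with $p_i\notin R_1$. Let $\Gamma$ be the boundary
oval of $R_1$ which separates $p_1$ from $p_i$. We claim that
\begin{equation}\label{eq:read}
\sigma(F)\ \text{is the sign of $F$ on }\Gamma .
\end{equation}

By (T1), the domain $U\supset\Gamma$ lies on the path from $A_1$ to
the component of $p_i$. Suppose that the first domain of this path and
$U$ have opposite signs. Then the path contains an essential component
$A\neq A_1$ between these two domains. The closure of $R_1$ meets
$A_1$ and $U$, so by (T2) it meets $A$. Then $R_1$ contains two
essential components, which is impossible. This proves
\eqref{eq:read}.

Now choose a full barrier $\cB$ for $F$. For $F'$ close to $F$ it is a
barrier with the same signs, and it is full for $F'$ because
$e(F')=e(F)$. The oval $\Gamma$ depends only on $\cB$ and $\cP$.
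Applying \eqref{eq:read} to both forms we get $\sigma(F')=\sigma(F)$.
\end{proof}

\subsubsection*{The range of the weight}

\begin{prop}\label{prop:bound}
Suppose that the $n$ points of $\cP$ impose independent conditions on
forms of degree $2k$. Then every form $F$ of degree $2k$ vanishing on
$\cP$ satisfies
$$e(F)\le n+\nu_k .$$
\end{prop}

\begin{proof}
We may assume that $e(F)\ge2$. Choose a full barrier $\cB$. At most
$n$ of its regions meet $\cP$, so we have to show that at most $\nu_k$
regions do not.

Call a region \emph{terminal} if it has only one boundary oval. By
condition 1, a terminal region contains a point of $\cP$; choose one
such point in each. By independence, there is a form $G$ of degree
$2k$ whose sign at each chosen point is opposite to the sign of the
boundary oval of its region. For small $t>0$ the form $F+tG$ has the
same signs as $G$ at the chosen points, and the same signs as $F$ on
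the ovals of $\cB$. A further small perturbation gives a nonsingular
curve $F'$ with these properties. The form $F'$ takes both signs on
the closure of each terminal region, and $Z(F')$ misses the ovals of
$\cB$. Therefore \emph{each terminal region contains an oval of $F'$}.

Let $R$ be a region disjoint from $\cP$, with boundary ovals
$\Gamma^+$ and $\Gamma^-$ of opposite signs. They lie in different
domains of $F'$. Take an oval $O$ of $F'$ on the path in $T(F')$
between these domains. It has $\Gamma^+$ and $\Gamma^-$ on different
sides, and $O\subset R$ by (T2).

Let $D^\pm$ be the closed side of $\Gamma^\pm$ which does not contain
$R$. The sets $D^+$ and $D^-$ are connected and miss $O$, so they lie
on different sides of $O$. Each of them contains a terminal region,
and hence an oval of $F'$. So both sides of $O$ contain ovals of $F'$,
and $O$ is non-empty.

Different regions $R$ give different ovals $O$. By (A) there are at
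most $\nu_k$ of them.
\end{proof}

\subsection{The intersection number}

\begin{prop}\label{prop:BU}
Let $V$ be a vector space of homogeneous polynomials of a fixed even
degree which vanish on $\cP$. Suppose that $e(F)\le\dim V$ for all
nonzero $F\in V$, and that $V\ne0$. Then $e(F)=1$ for some nonzero
$F\in V$.
\end{prop}

\begin{proof}
Put $E=\dim V$, choose a Euclidean norm on $V$, and let $S$ be the
unit sphere; it has dimension $E-1$. For $2\le j\le E$ put
$$X_j^\pm=\{F\in S:\ e(F)=j,\ \sigma(F)=\pm1\}.$$
By \eqref{eq:odd}, $X_j^-=-X_j^+$. If these sets are empty, put
$\varphi_j=0$. Otherwise put
$$\varphi_j(F)=\dist(F,X_j^-)-\dist(F,X_j^+).$$
The function $\varphi_j$ is continuous and odd. By Proposition
\ref{prop:sign}, neither of the sets $X_j^\pm$ meets the closure of
the other. So $\varphi_j\ne0$ at every $F\in S$ with $e(F)=j$.

The $E-1$ functions $\varphi_j$ are sections of the non-trivial line
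bundle over $S/{\pm1}=\RP^{E-1}$. The intersection number modulo two
of their zero sets is that of $E-1$ hyperplanes, so they have a common
zero $F$; this is the Borsuk--Ulam theorem. The weight of $F$ differs
from $2,\dots,E$, so $e(F)=1$.
\end{proof}

\begin{rem}
The hypothesis cannot be relaxed. In Subsection \ref{sub:example} we
have $\dim V=j+1$ and $e\le j+2$, but no curve joins $p_1$ to $p_2$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Homogeneous polynomials of degree $2k$ form a space of dimension
$2k^2+3k+1>n$. Suppose first that $\cP$ imposes independent conditions
on them, and let $V$ be the subspace of those vanishing on $\cP$. The
inequality
$$\dim V=2k^2+3k+1-n\ \ge\ n+\nu_k$$
is equivalent to $2n\le k^2+6k-2$. So Propositions \ref{prop:bound}
and \ref{prop:BU} give a form with $e(F)=1$.

An arbitrary set $\cP$ is a limit of sets $\cP_j$ imposing independent
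conditions. Choose forms $F_j$ of norm one and components $Z_j$ of
$Z(F_j)$ with $\cP_j\subset Z_j$. After passing to a subsequence,
$F_j$ converges to a form $F$, and $Z_j$ converges in the Hausdorff
metric to a compact set $Z$. This set is connected, and
$\cP\subset Z\subset Z(F)$.
\end{proof}

\subsection{The bounds for $c(q)$}
The following classical lemma is the reason why $c(q)$ was introduced.
We use it in the reverse direction.

\begin{lem}\label{lem:bezout}
Let $A$ be a nonsingular curve of degree $m$ missing $\cP$, and
suppose that $\ell$ of its ovals separate $\cP$. If $\cP$ lies in one
component of $Z(G)$ for a form $G$ of degree $q$, then $2\ell\le mq$.
\end{lem}

\begin{proof}
After a small perturbation of $A$, we may assume that $A$ and $G$ have
no common factor. Each of the $\ell$ ovals meets $Z(G)$. An oval lifts
to a circle in the unit sphere of $\RR^3$, on which $G$ is a nonzero
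real analytic function. Such a function has an even number of zeros,
counted with multiplicities. So each of the $\ell$ ovals contributes
at least $2$ to the B\'ezout number $mq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The lower bound is trivial for $q=1$. For $q\ge2$ put
$k=\lfloor q/2\rfloor$. Multiplication by a linear form shows that
$c(2k+1)\ge c(2k)$. So by (i)
$$c(q)\ge\frac{k^2+6k-3}2\ge\frac{(2k+1)^2}8\ge\frac{q^2}8\,.$$

For the upper bound take the curves $A_k$ from (B). By (P) they have
$\ell^-_{\rm odd}\ge(\frac14-o(1))k^2$. Let $\ell$ be the number of
all ovals of $A_k$, and let $r$ be the number of empty ones. The ovals
counted by $\ell^-_{\rm odd}$ are non-empty. Together with (H) this
gives
$$\ell\ge\ell_{\rm ev}+\ell^-_{\rm odd}\ge(2-o(1))k^2,\qquad
r\le\ell-\ell^-_{\rm odd}\le\Big(\frac74+o(1)\Big)k^2 .$$

Let $\cP$ consist of one point inside each empty oval and one point
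outside all ovals. Then all $\ell$ ovals separate $\cP$. By Lemma
\ref{lem:bezout}, $c(q)\le r$ whenever $q<\ell/k$. Fix $\eps>0$ and
take $k=\lceil(1+\eps)q/2\rceil$. For large $q$ we have $q<\ell/k$,
and hence
$$c(q)\le\Big(\frac7{16}(1+\eps)^2+o(1)\Big)q^2 .$$
As $\eps$ is arbitrary, the proof is complete.
\end{proof}

\section{Nonsingular curves and other surfaces}\label{sec:smooth}

\subsection{Curves with connected real locus}
The curve of Theorem \ref{thm:main} may be singular, and it may have
components away from $\cP$. Both defects can be removed.

\begin{thm}\label{thm:smooth}
Let $n\ge2$ and $q\ge17\sqrt n$. Every $n$-tuple outside a proper
algebraic subset of $(\RP^2)^n$ lies on a nonsingular curve of degree
$q$ whose real locus is connected.
\end{thm}

So the order of growth is $q^2$ also under the strictest reading of
the words ``connected curve''. The proof needs three lemmas. We use
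Brusotti's theorem \cite{Bru}: the nodes of a real plane curve having
no other singularities can all be smoothed by an arbitrarily small
real perturbation, with an arbitrary prescribed choice between the two
smoothings at each real node.

\begin{lem}\label{lem:euler}
Let $C$ be a real curve whose only singularities are nodes, and let
$Y$ be a component of its real locus which is not a point. Then $C$
has arbitrarily small nonsingular perturbations in which $Y$ is
replaced by a single circle close to $Y$.
\end{lem}

\begin{proof}
Among all smoothings of the crossings of $Y$, choose one producing the
least number of circles. Suppose that there are at least two circles.
Since $Y$ is connected, at some crossing the two arcs belong to
different circles. Changing the smoothing there merges these circles,
a contradiction. Now apply Brusotti's theorem.
\end{proof}

Fix the round metric on $\RP^2$. We say that a set is
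\emph{$\eta$-close to $\cP$} if its distance from each point of $\cP$
is less than $\eta$.

\begin{lem}\label{lem:circle}
Suppose that $n\ge2$ and that $\cP$ lies in one component $Z$ of a
curve of degree $2k$. For every $\eta>0$ there is a nonsingular curve
of degree at most $6k-2$ with a real component $\eta$-close to $\cP$.
\end{lem}

\begin{proof}
Let $G$ be the reduced equation of the curve, of degree $d\le2k$. If
$d=1$ we are done, so let $d\ge2$. Put $Q=x_0^2+x_1^2+x_2^2$. The
function
$$\psi=\frac{|\nabla G|^2}{Q^{d-1}}:\ \RP^2\to[0,\infty)$$
vanishes exactly on the finite set $\Sigma$ of real singular points of
$G$. Choose $\delta>0$ smaller than all positive critical values of
$\psi$ and of its restriction to $Z(G)\minus\Sigma$.

For small $\delta$, the set $\{\psi\le\delta\}$ is a disjoint union of
small connected surfaces $D_s$, each containing one point
$s\in\Sigma$ in its interior. The connected set $D_s\minus\{s\}$ is
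diffeomorphic to $\partial D_s\times(0,\delta]$. So $\partial D_s$ is
a single circle, and it is transversal to $Z(G)$. These circles form
the real locus of
$$K=|\nabla G|^2-\delta Q^{d-1}.$$
For small $\delta$, the set $Z$ meets $D_s$ only if $s\in Z$, and $Z$
is contained in no $D_s$. Put
$$W=\Big(Z\minus\bigcup_{s\in\Sigma}D_s\Big)\cup
\bigcup_{s\in\Sigma\cap Z}\partial D_s .$$
This set is connected: a splitting of $W$ into two non-empty closed
sets would give, after filling in the surfaces $D_s$, a splitting of
$Z$. For small $\delta$ it is $\eta$-close to $\cP$.

The set $W$ consists of regular arcs and circles of $Z(G)$ and $Z(K)$,
meeting transversally. So it persists under small perturbations of $G$
and $K$. Perturb them to nonsingular curves $G'$ and $K'$ which are
transversal in $\CP^2$. The curve $G'K'$ has only nodes, its degree is
$3d-2\le6k-2$, and it has a real component $\eta$-close to $\cP$. It
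remains to apply Lemma \ref{lem:euler}.
\end{proof}

The next lemma removes the remaining components. Its first step is a
quantitative form of E.~Witt's theorem \cite{Witt} on prescribing the
signs of a function on a real curve.

\begin{lem}\label{lem:double}
Let $A$ be a nonsingular curve of degree $m$ with a real component $O$
which is $\eta$-close to $\cP$. Then there is a nonsingular curve of
degree $2m$ whose real locus is connected and $\eta$-close to $\cP$.
\end{lem}

\begin{proof}
Choose a closed arc of $O$ which is $\eta$-close to $\cP$. Choose a
smooth function on $\RP^2$ whose restriction to $Z(A)$ is negative
inside this arc, positive outside it, and has simple zeros at its
ends. Approximate it in the $C^1$ topology by $f/Q^D$, where $f$ is a
form of some large degree $2D$. Then $f$ has the same sign pattern on
$Z(A)$ with respect to a nearby arc $J$, which is still $\eta$-close
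to $\cP$. Let $a$ and $b$ be the ends of $J$.

We first lower the degree of $f$ to $2m$. On the complex curve $A$,
the divisor of $f$ is $a+b+E+\bar E$, where $E$ is effective, has no
real points, and has degree $Dm-1$. The line bundle
$\cO_A(m-D)\otimes\cO_A(E)$ has degree
$$m^2-1\ge(m-1)(m-2)=2g(A),$$
so it has no base points. Let $s_1,\dots,s_N$ be a basis of its
sections, viewed as meromorphic sections of $\cO_A(m-D)$ with poles
bounded by $E$. The conjugate sections $\bar s_i$ have poles bounded
by $\bar E$. Hence $f\sum s_i\bar s_i$ is a regular real section of
$\cO_A(2m)$, and so it is the restriction of a real form $K$ of degree
$2m$. At real points of $A$ we have $K=f\sum|s_i|^2$, and the sum is
positive. Thus, along $Z(A)$, the form $K$ is negative inside $J$,
positive outside $J$, and has simple zeros at $a$ and $b$.

Put $H=A^2+\eps K$. Choose a thin rectangular neighbourhood of $J$,
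lift it to the unit sphere, and use on it the coordinates $(t,u)$,
where $t$ runs along $O$ and $u=A$. For small $\eps>0$, the form $H$
is positive outside the interior of the rectangle, by compactness.
Inside it,
$$H=u^2+\eps K(t,u)$$
is strictly convex in $u$. Its minimum $\mu_\eps(t)$ with respect to
$u$ is attained at $u=O(\eps)$, and $\mu_\eps/\eps\to K(t,0)$ in the
$C^1$ topology. So $\mu_\eps$ is negative on a single interval close
to $J$, has simple zeros at its ends, and is positive elsewhere.

It follows that $Z(H)$ is one circle, on which the gradient of $H$
does not vanish. This circle tends to $J$ as $\eps\to0$. A small
perturbation makes $H$ nonsingular in $\CP^2$ and preserves these
properties of its real locus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Take any set $\cP$ of $n$ points and any $\eta>0$, and put
$k=\lfloor\sqrt{2n}\rfloor$. Theorem \ref{thm:main}(i) and Lemmas
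\ref{lem:circle} and \ref{lem:double} give a nonsingular curve of
degree at most $12k-4<17\sqrt n$, whose real locus is connected and
$\eta$-close to $\cP$. Adding a generic line which crosses this locus,
and applying Lemma \ref{lem:euler}, raises the degree by one and
preserves these properties. So we obtain such a curve $H$ of degree
exactly $q$.

Every arc of $Z(H)$ is Zariski dense in the irreducible curve $H$.
Restrictions of polynomials of degree $q$ to $H$ form a space of
dimension $q(q+3)/2\ge n$. We can therefore choose, one after another,
points $p_i'\in Z(H)$ within distance $\eta$ of $p_i$ which impose
independent conditions on forms of degree $q$. By independence, every
$n$-tuple sufficiently close to $(p_1',\dots,p_n')$ lies on a curve
close to $H$. Such a curve is again nonsingular, with connected real
locus.

Thus the set of $n$-tuples satisfying the conclusion of the theorem
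has dense interior. Nonsingular curves with connected real locus form
a union of components of the complement of the discriminant, so this
set is semi-algebraic. Its complement is a nowhere dense
semi-algebraic set, and hence lies in a proper algebraic subset.
\end{proof}

\subsection{Other real surfaces}
The main theorem passes from the plane to an arbitrary real surface.

\begin{cor}\label{cor:surfaces}
Let $X\subset\CP^M$ be a nonsingular irreducible projective surface
defined over $\RR$, and let $X_0$ be a connected component of its real
locus. There is a constant $C$ with the following property. Any $n$
points of $X_0$ lie in one connected component of $X_0\cap\{F=0\}$,
where $F$ is a real homogeneous polynomial of degree at most
$C\sqrt n$ which does not vanish identically on $X$.
\end{cor}

\begin{proof}
Choose a finite real linear projection $\pi:X\to\CP^2$. Let $B_0$ be a
real plane curve containing the branch locus and some point
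$b\in\pi(X_0)$. The set $X_0\cap\pi^{-1}(B_0)$ is non-empty and has
finitely many components. Join them by semi-algebraic arcs in $X_0$ to
get a connected set $W$. Since $\dim W\le1$, some form $\beta$
vanishes on $\pi(W)$. All these choices are made once and for all.

Let $\cP\subset X_0$ consist of $n$ points. By Theorem
\ref{thm:main}, the set $\pi(\cP)\cup\{b\}$ lies in one component $Z$
of a plane curve $G$ of degree at most $\sqrt{8n+8}$. Let $F$ be the
pull-back of $\beta G$ by $\pi$. It vanishes on $W$, but not on all of
$X$.

Take $x\in\cP$. If $\pi(x)\in B_0$, then $x\in W$. Otherwise, follow a
path in $Z$ from $\pi(x)$ towards $b$ until it first meets $B_0$.
Before that moment $\pi$ is a covering over the path, so the path has
a unique lift starting at $x$. By uniqueness the lift is invariant
under conjugation, so it stays in $X_0$. Its closure is a connected
subset of $X_0\cap\{F=0\}$ which contains $x$ and meets $W$. So all
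points of $\cP$ lie in the component containing $W$.
\end{proof}

A count of parameters shows that the order $\sqrt n$ cannot be
improved, either here or in Theorem \ref{thm:smooth}.

\begin{rem}
Two questions remain open. We do not know whether $c(q)/q^2$ has a
limit, or where in $[1/8,\,7/16]$ its limit points lie. We also do not
know whether $n$ points of $\RP^s$, $s\ge3$, always lie on one
component of a hypersurface of degree $O(n^{1/s})$. Our method would
require a substitute for (A), bounding the number of separating
components by a fraction, less than one, of the dimension of the
linear system.
\end{rem}

\end{document}
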